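\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1in]{geometry}

\newcommand{\bbI}{\mathbb{I}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\DeclareMathOperator{\PC}{PC}
\DeclareMathOperator{\PA}{PA}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\title{Recognizing zig-zags of pseudo-Anosov type\\ from the orbit of an endpoint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Farber proved that a postcritically periodic zig-zag map of slope $\lambda>2$ thickens to a pseudo-Anosov exactly when its digit polynomial vanishes at $\lambda^{-1}$ and its Galois lift has a rectangular limit set, and that the lift then recovers the pseudo-Anosov. We give a short, elementary proof. The main step follows a single jump in the boundary of the limit set backwards under the map. This yields a condition on the orbit of $1$ from which Farber's classification of these maps, and his formula for their digit polynomials, follow for all modalities at once.
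\end{abstract}

\section{Introduction}

In \cite{Th}, Thurston lifts a tent map to the plane by letting a Galois conjugate of its slope act on a second coordinate. The orbits of the lift accumulate on a finite union of rectangles, which can be sewn up into a sphere carrying a pseudo-Anosov. Another route from interval maps to sphere homeomorphisms is due to de Carvalho and Hall \cite{dC,dCH}: thicken the interval, find an invariant train track, and glue rectangles as the track directs. Farber \cite{F1} showed that for zig-zag maps the two routes lead to the same pseudo-Anosovs, and he determined which zig-zags occur. Our purpose is to give simpler proofs of these results.

\begin{defn}
Let $I=[0,1]$ and $\lambda>2$. The two \textit{$\lambda$-zig-zags} are the maps
\[
f:I\to I,\qquad f(x)=\dist(\lambda x+\varepsilon,\,2\bbZ),\qquad \varepsilon\in\{0,1\}.
\]
Put $c_j=j/\lambda$ and $m=\lceil\lambda\rceil-1\geq 2$. The critical points $c_1,\dots,c_m$ cut $I$ into \textit{laps} $I_0,\dots,I_m$. On $I_j$ we have $f(x)=d_j\pm\lambda x$, where the \textit{digit} $d_j$ is $-j$ if $f$ increases on $I_j$, and $j+1$ if it decreases. The \textit{postcritical set} $\PC(f)$ is the union of the orbits of the critical values $0$ and $1$, and $f$ is \textit{postcritically periodic} (\textit{PCP}) if both are periodic. We write $W=\PC(f)\cup\{c_1,\dots,c_m\}$, so that $f(W)\subseteq W$.
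\end{defn}

Only the periodicity of $1$ will be used. Throughout, $x_k=f^k(1)$, and $n\geq1$ is the least integer with $x_n\in\{0,1\}$. Thus $\PC(f)=\{0,x_0,\dots,x_{n-1}\}$ has $n+1$ elements.

\begin{defn}
Let $G_j(x,y)=(d_j\pm\lambda x,\ d_j\pm\lambda^{-1}y)$, with the sign of the slope of $f$ on $I_j$. The \textit{Galois lift} $f_G$ is the self-map of $I\times\bbR$ equal to $G_j$ over $I_j$, the right-hand branch being used over a critical point. Its \textit{limit set} $\Lambda_f$ is the closure of the set of accumulation points of its orbits. We call $\Lambda_f$ \textit{rectangular} if its interior is connected and its part over each component $P$ of $I\setminus W$ is the product of $P$ with a compact interval.
\end{defn}

\begin{defn}
Apply to $1$, in order, the branches $x\mapsto d_j\pm\lambda x$ that $f$ uses at $x_0,\dots,x_{n-1}$, with a variable $t$ in place of $\lambda$, and subtract $x_n$. The result, with its sign chosen to make it monic, is the \textit{digit polynomial} $D_f(t)$. It has degree $n$ and vanishes at $\lambda$.
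\end{defn}

A zig-zag is \textit{of pseudo-Anosov type} if the invariant generalized train track of one of its thickenings is finite. These terms, and the exterior left-veering thickening $F_L$, are recalled in Section 2. Our proof passes through one further condition, which involves only the orbit of $1$.

\begin{defn}\label{defn:outer}
Let $U=(1-2/\lambda,\,1]$. We call $f$ \textit{outer} if $x_{n-1}=\lambda^{-1}$, the points $x_0,\dots,x_{n-2}$ lie in $U$, and $f$ is decreasing at $x_{n-2}$ and increasing at each earlier $x_k$.
\end{defn}

\begin{ex}
Take $\varepsilon=0$. For $\lambda=(3+\sqrt5)/2$ the orbit of $1$ is $1\mapsto\lambda-2\mapsto\lambda^{-1}\mapsto1$, the map is outer, and $D_f(t)=t^3-2t^2-2t+1$. For $\lambda=1+\sqrt2$ the orbit is $1\mapsto\lambda^{-1}\mapsto1$. This map is increasing at $x_{n-2}=1$, so it is not outer.
\end{ex}

The main theorem of \cite{F1} is the following statement with (c) omitted.

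\begin{mainthm}\label{Galois}
For a PCP $\lambda$-zig-zag $f$ with $\lambda>2$, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $f$ is of pseudo-Anosov type.
\item $D_f(\lambda^{-1})=0$ and $\Lambda_f$ is rectangular.
\item $f$ is outer.
\end{enumerate}
When they hold, the invariant generalized train track $\tau_L$ of $F_L$ is finite. Glue its rectangles along the infinitesimal edges that are not loops, obtaining a disc $S'$ on which $F_L$ induces a map $\tilde f$. Then there is an isometry $i:S'\to\Lambda_f$ that respects the horizontal and vertical foliations and satisfies $i\circ\tilde f=f_G\circ i$. After the boundary identifications, $i$ becomes an isometric conjugacy between the two resulting pseudo-Anosovs, matching their stable foliations and their unstable foliations.
\end{mainthm}

The heights of the rectangles form an eigenvector, so they are defined up to a common factor. As in \cite{F1}, the isometry refers to a suitable choice of this factor.

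Condition (c) also gives the classification. Let $\PA(m,p)$ be the set of zig-zags of pseudo-Anosov type with $m$ critical points and $p$ postcritical points, and let $\PA(m)=\bigcup_{p\geq4}\PA(m,p)$. Let $\rho(f)$ be the permutation by which $f$ acts on the orbit of $1$, numbered from left to right. For $2\leq k\leq n-1$ consider the permutation
\[
\rho:\quad 1\mapsto n,\qquad i\mapsto i+n-k\quad(2\leq i<k),\qquad i\mapsto i-k+1\quad(k\leq i\leq n).
\]
For even $m\geq4$ put $\rho_m(n,k)=\rho$. For odd $m$, add a symbol $0$ and replace $1\mapsto n$ by $1\mapsto0\mapsto n$. For $m=2$ put $\rho_m(n,k)=\kappa^{-1}\rho\kappa$, where $\kappa$ is the cycle $(1,2,\dots,k-1)$. The next two statements are Theorems 2 and 3 of \cite{F1}; their unimodal forerunners are due to Hall \cite{H}.

\begin{mainthm}\label{bijection}
Let $m\geq2$. Each $f\in\PA(m)$ has $\rho(f)=\rho_m(n,k)$ for some $k$, and $\Phi(f)=\frac{n-k}{n-1}$ defines a bijection $\Phi:\PA(m)\to\bbQ\cap(0,1)$. For $p\geq4$ it takes $\PA(m,p)$ onto the fractions whose reduced denominator is $p-2$.
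\end{mainthm}

\begin{mainthm}\label{digit}
Let $f\in\PA(m)$ and write $\Phi(f)=a/b$ in lowest terms. Then
\begin{equation}\label{eq:D}
D_f(t)=t^{b+1}+1-\sum_{i=1}^b\gamma_it^{b+1-i},\qquad
\gamma_i=\begin{cases}m&\text{if $[(i-1)a,\,ia]$ meets $b\bbZ$,}\\ m-2&\text{otherwise.}\end{cases}
\end{equation}
In particular $\gamma_i=\gamma_{b+1-i}$, and $D_f$ is reciprocal.
\end{mainthm}

\begin{rmk}
The only earlier proofs known to us are Farber's; his sequel \cite{F2} quotes the classification from \cite{F1}. To pass from (b) to (a), he locates the periodic lifts of the postcritical points, describes every vertical component of $\partial\Lambda_f$, shows that adjacent rectangles are aligned and that each periodic lift is the center of its component, and then rebuilds a train track. His proof of Theorem \ref{Galois} also draws on a weak mixing theorem of Wilkinson, on Parry's invariant measure, on a structure theorem for finite tracks, and on a determination of the thickenings that can have one. None of these is needed here. The top and bottom of $\Lambda_f$ satisfy a simple recursion, equation \eqref{eq:rec}, and we use it to follow one discontinuity.
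\end{rmk}

\begin{rmk}
Several ideas are borrowed. Definition \ref{defn:outer} is a uniform version of the restrictions on the orbit of $1$ found in \cite[\S5]{F1}. Proposition \ref{prop:finite} and the rotation in Section 5 have case-by-case counterparts in \cite[\S\S6--7]{F1}. In the forward direction we keep Farber's plan of laying the rectangles in the plane and normalizing two fold points. Following the extreme points of fibers is the idea behind the \textit{outside map} of a unimodal map \cite[\S5]{dCH}, \cite[\S4]{BdCH}, and the one-sided and alignment conditions of Baik, Rafiqi and Wu \cite{BRW} are close relatives of (c). The area count in Lemma \ref{lem:rec} is a standard device in the study of natural extensions; see for example \cite{KS}.
\end{rmk}

In outline: Section 2 recalls the construction of de Carvalho and Hall, and Section 3 records some elementary facts about zig-zags. In Section 4 we prove (b)$\Rightarrow$(c)$\Rightarrow$(a)$\Rightarrow$(b) and obtain the conjugacy. Theorems \ref{bijection} and \ref{digit} are deduced in Section 5.

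\section{Review of thickenings and their train tracks}

This section fixes the meaning of the terms in Theorem \ref{Galois}. Everything in it is part of the general construction in \cite{dC} and \cite[\S\S2, 3, 7]{dCH}, which for finite tracks is that of Bestvina and Handel \cite{BH}. Our conventions are those of \cite{F1}.

\subsection{Thick intervals}

A \textit{thick interval} for $f$ is a disc $\bbI\subseteq S^2$ made of a disc $J_v$, called a \textit{junction}, for each $v\in W$, and a \textit{strip} for each component of $I\setminus W$. A \textit{thickening} of $f$ is an orientation-preserving homeomorphism $F$ of $S^2$ that takes $\bbI$ into its interior and $J_v$ into $J_{f(v)}$. It contracts each strip vertically and stretches it along the path prescribed by $f$. For periodic $v$ the junction $J_v$ contains one attracting periodic point, its \textit{puncture}. The other junctions have no puncture.

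The image of the part of $\bbI$ over $I_j$ is the $j$-th \textit{layer}. The \textit{exterior left-veering} thickening $F_L$ is the one whose image spirals outwards, always turning left. The digits are $0,2,-2,4,\dots$ or $1,-1,3,-3,\dots$, so this says that \emph{the layers of $F_L$ are stacked from bottom to top in the order of their digits}.

\subsection{Train tracks and rectangles}

A \textit{generalized train track} has one \textit{real edge} along each strip. Inside the junctions it has non-crossing \textit{infinitesimal edges}, which avoid the punctures. Such an edge is either a \textit{connecting edge}, joining two adjacent real edges, or a \textit{loop} at the end of one real edge. Two edges are \textit{parallel} if they bound a disc containing no puncture and no other edge, and a track has no parallel edges.

Let $\tau_0$ consist of the real edges. To get $\tau_{r+1}$, collapse the strands of $F(\tau_r)$ in each strip onto its real edge, and merge parallel edges. Up to isotopy the tracks $\tau_r$ increase, and their union $\tau$ is the \textit{invariant generalized train track} of $F$.

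Suppose that $\tau$ is finite. The transition matrix of the strips is primitive (Lemma \ref{lem:prim}). Over each component of $I\setminus W$ place a rectangle of the same width, taking the heights from a positive right eigenvector. Cut the rectangles into \textit{pieces} along the vertical lines over $f^{-1}(W)$. The construction provides gluings and an induced map $\tilde f$ as follows.
\begin{enumerate}[label=(C\arabic*)]
\item Each infinitesimal edge glues two segments in the vertical sides at its junction. A connecting edge glues segments of the two facing sides by a translation. A loop glues two segments of one side by a reflection. These segments tile the vertical sides.
\item The map $\tilde f$ covers $f$. It takes each piece into a rectangle by an affine map with linear part $\pm\diag(\lambda,\lambda^{-1})$, and the images of the pieces tile the rectangles.
\item The map $\tilde f$ takes glued pairs of points to glued pairs. Here the two copies of a point on a cut count as glued.
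\end{enumerate}
The pseudo-Anosov is obtained by making all the gluings and then identifying points of the horizontal boundary that eventually have the same image.

\section{First observations}

Here we collect what we need about a PCP zig-zag $f$ and its lift.

\begin{lem}\label{lem:prim}
Every nondegenerate interval $J\subseteq I$ has an iterate equal to $I$. Hence the transition matrix of $f$ is primitive.
\end{lem}

\begin{proof}
If $J$ contains two critical points, then $f(J)=I$. Otherwise $|f(J)|\geq\frac\lambda2|J|$, and $\frac\lambda2>1$.
\end{proof}

For a point $u$ that is not critical, let $d(u)$ be the digit of its lap.

\begin{lem}\label{lem:u}
Each $x\in(0,1)$ has exactly two preimages in $U$: a point $u_+(x)$ where $f$ increases and a point $u_-(x)$ where $f$ decreases. Among all preimages of $x$, the first has the least digit and the second has the greatest. If $u_\pm(x)\neq1$, then $u_\pm$ is affine and has constant digit near $x$.
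\end{lem}

\begin{proof}
The formula for $f$ has period $2/\lambda$, and $U$ is the last full period in $I$. So $u_+(x)$ and $u_-(x)$ exist and are the rightmost preimages of their kinds. The claim about digits follows because $d_j=-j$ on increasing laps and $d_j=j+1$ on decreasing ones. If $u_\pm(x)\neq1$, then this point is interior both to $U$ and to a lap.
\end{proof}

Thus $f$ is outer if and only if
\begin{equation}\label{eq:outer}
x_{n-1}=c_1,\qquad x_{n-2}=u_-(x_{n-1}),\qquad x_{k-1}=u_+(x_k)\quad(1\leq k\leq n-2).
\end{equation}

Put $q_0=(0,0)$ and $q_1=(1,1)$. Since $d_0=f(0)$ and $d_{j-1}+d_j=2f(c_j)$, the branches of $f_G$ satisfy
\begin{equation}\label{eq:G}
G_0(q_0)=q_{f(0)},\qquad G_{j-1}+G_j\equiv2q_{f(c_j)}\quad(1\leq j\leq m).
\end{equation}
Finally, $x_{n-1}=j/\lambda$ for some integer $j\geq1$, and the second coordinate of $f_G$ evaluates the branches of $f$ at $t=\lambda^{-1}$. Therefore
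\begin{equation}\label{eq:root}
D_f(\lambda^{-1})=0\iff f_G^{\,n}(q_1)=q_{x_n}\iff f_G^{\,n-1}(q_1)=(j/\lambda,\ j\lambda).
\end{equation}
This holds whichever branch is used at the last step.

\section{Comparing the two constructions}

We now prove Theorem \ref{Galois}. Throughout the section $f$ is a PCP zig-zag with $\lambda>2$.

\subsection{The reverse direction}

If $\Lambda_f$ is rectangular, write $K(x)=[\alpha(x),\beta(x)]$ for its fiber over $x\in I\setminus W$. The functions $\alpha$ and $\beta$ are step functions.

\begin{lem}\label{lem:rec}
Suppose that $\Lambda_f$ is rectangular, and let $x\in I\setminus W$. The intervals $d(u)\pm\lambda^{-1}K(u)$, for $u\in f^{-1}(x)$ and with the sign of $f'(u)$, cover $K(x)$ exactly and have disjoint interiors. Moreover $\alpha\leq0$, $1<\beta<2\lambda$, and
\begin{equation}\label{eq:rec}
\alpha(x)=d(u_+(x))+\frac{\alpha(u_+(x))}{\lambda},\qquad
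\beta(x)=d(u_-(x))-\frac{\alpha(u_-(x))}{\lambda}.
\end{equation}
\end{lem}

\begin{proof}
The preimages of $x$ avoid $W$, so $f_G$ is continuous near the fibers over them, and the given intervals lie in $K(x)$. They cover $K(x)$: orbits are bounded, so if an orbit accumulates at a point, then the preceding terms accumulate at a preimage under some branch; this property passes to the closure because $\Lambda_f$ is compact. Hence $|K(x)|\leq\lambda^{-1}\sum_u|K(u)|$. The two sides have the same integral over $I$ and are locally constant off $W$. They are therefore equal, and the interiors are disjoint.

The laps $I_0$ and $I_1$ both map onto $I$. The increasing one has a digit $\delta\in\{0,-1\}$, and the decreasing one has digit $\delta+2$. The first gives $\max\alpha\leq\delta+\lambda^{-1}\max\alpha$, so $\alpha\leq\delta\leq0$. The second then gives $\beta\geq\delta+2-\delta/\lambda>1$.

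In particular $0\in K(u)$, so the interval $d(u)\pm\lambda^{-1}K(u)$ contains $d(u)$. These nondegenerate intervals are thus stacked in the order of their digits, and Lemma \ref{lem:u} gives \eqref{eq:rec}.

Let $-A$ and $B$ be the least and greatest digits. They belong to the last two laps, so $A>0$ and $A+B=2m$. By \eqref{eq:rec} we have $\min\alpha\geq-A\lambda/(\lambda-1)$, and hence $\beta\leq B+A/(\lambda-1)<2m<2\lambda$.
\end{proof}

\begin{prop}\label{prop:jump}
If $D_f(\lambda^{-1})=0$ and $\Lambda_f$ is rectangular, then $f$ is outer.
\end{prop}

\begin{proof}
We first show that $\beta$ jumps at $c_1$. Since $\alpha<1<\beta$, the set $\Lambda_f$ contains a left half-neighborhood of $q_1$. None of $x_0,\dots,x_{n-2}$ is critical, so by \eqref{eq:root} it also contains a left or right half-neighborhood of $(j/\lambda,j\lambda)$. As $\beta<2\lambda$, we get $j=1$, and $\beta>\lambda$ on one side of $c_1$. Suppose that $\beta>\lambda$ on the other side too. Then for $x$ near $f(c_1)$, the two subintervals of $K(x)$ coming from $I_0$ and $I_1$ would both contain the number $d_0\pm1=d_1\mp1=f(c_1)$ in their interiors. This contradicts Lemma \ref{lem:rec}. So $\beta$ has a jump of some size $h>0$ at $c_1$.

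Now put $w_1=u_-(c_1)$, and $w_{r+1}=u_+(w_r)$ for as long as $w_r\neq1$. If none of $w_1,\dots,w_r$ equals $1$, then \eqref{eq:rec} and Lemma \ref{lem:u} show inductively that $\alpha$ has a jump of size $\lambda^rh$ at $w_r$. But $\alpha$ is bounded, so some $w_r$ equals $1$. Then $w_r,\dots,w_1,c_1$ is the orbit $x_0,\dots,x_{n-1}$, and \eqref{eq:outer} holds.
\end{proof}

\begin{prop}\label{prop:finite}
If $f$ is outer, then $\tau_L$ has at most one loop and at most one connecting edge in each junction. In particular, $f$ is of pseudo-Anosov type.
\end{prop}

\begin{proof}
The point $0$ is fixed or equals $x_n$, so the punctured junctions are those over $0,x_0,\dots,x_{n-1}$. We show by induction that each $\tau_r$ has two properties.
\begin{enumerate}[label=(\roman*)]
\item The connecting edges in $J_{x_k}$ pass above the puncture if $1\leq k\leq n-2$, and below it if $k=n-1$.
\item Every loop encloses a puncture.
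\end{enumerate}
Both are vacuous for $\tau_0$. Collapsing and merging move no edge across a puncture, so it is enough to examine the arcs of $F_L(\tau_r)$.

For (i), let $1\leq k\leq n-2$. The puncture of $J_{x_k}$ lies in $F_L(J_{x_{k-1}})$, which belongs to the lowest layer over $x_k$ by \eqref{eq:outer} and Lemma \ref{lem:u}. Arcs in the other layers therefore pass above it. An arc that crosses $J_{x_k}$ in the lowest layer is the image of a connecting edge of $J_{x_{k-1}}$; there is none if $k=1$. It passes above the puncture by induction, because $f$ increases at $x_{k-1}$. For $k=n-1$ the puncture is in the highest layer, and $F_L$ turns $J_{x_{n-2}}$ upside down. So all crossing arcs pass below it.

For (ii), a loop around a puncture maps to a loop around a puncture. Any other loop is the image of a connecting edge in some $J_{c_j}$, $j\geq1$. Since $F_L$ turns left, this image encloses the image of the part of $J_{c_j}$ above the edge. For $j=1$ that part contains a puncture, by (i). For $j\geq2$ the spiral winds around $F_L(J_0)$ if $j$ is even, and around $F_L(J_{c_1})$ if $j$ is odd. Each of these contains a puncture, which completes the induction.

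By (ii) the loops in a junction are nested, and two consecutive ones would be parallel. Between two consecutive connecting edges there is no puncture, by (i), and hence no loop, by (ii). They too would be parallel. So each $\tau_r$, and therefore $\tau_L$, has at most one edge of each kind in each junction.
\end{proof}

\subsection{The forward direction}

The next argument applies to any thickening, and it needs no information about the shape of the track.

\begin{prop}\label{prop:develop}
Let $F$ be a thickening of $f$ whose invariant track is finite. With suitably scaled heights, its rectangles can be laid in $I\times\bbR$ so that points glued by connecting edges coincide, $\tilde f$ becomes $f_G$, and the union of the rectangles is $\Lambda_f$. Moreover $\Lambda_f$ is rectangular and $D_f(\lambda^{-1})=0$.
\end{prop}

\begin{proof}
\textit{Step 1: the two ends are folded in half.} For $e\in\{0,1\}$ let $V_e$ be the vertical side over $e$. All its gluings come from loops, so the set $M_e$ of midpoints of glued pairs in $V_e$ is finite and nonempty. If $f^k(e)=e'\in\{0,1\}$ with $k\geq1$, then $\tilde f^k:V_e\to V_{e'}$ is an injective affine contraction, and it takes $M_e$ into $M_{e'}$ by (C3). Since $1$ is periodic, $M_1$ is a single point $p_1$. Since $f(0)\in\{0,1\}$, it follows that $M_0$ is a single point $p_0$. Thus $V_e$ is glued to itself by the reflection in $p_e$, and
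\begin{equation}\label{eq:p}
\tilde f(p_0)=p_{f(0)},\qquad \tilde f^{\,n}(p_1)=p_{x_n}.
\end{equation}

\textit{Step 2: laying out the rectangles.} Let $v\in W\cap(0,1)$. It has at least two preimages. At most one of them is in $W$, since the only points of $W$ that map into $(0,1)$ are $x_0,\dots,x_{n-2}$. So some cut is mapped to the two sides over $v$, and by (C3) there is a connecting edge in $J_v$.

Some iterate $f^k(v)$ is an endpoint $e$. Let $h,h'$ be the restrictions of $\tilde f^k$ to the two sides over $v$. If points $z,z'$ of these respective sides are glued, then $h(z)+h'(z')=2p_e$ by Step 1. Hence all connecting edges in $J_v$ glue by one and the same translation. Slide the rectangles vertically until these translations are the identity. Their union is a set $X\subseteq I\times\bbR$ with connected interior.

\textit{Step 3: identifying the map.} Two adjacent pieces now share a segment of glued points, lying over some $u\in(0,1)$. If $u$ is not critical, their affine maps have the same linear part and agree on this segment by (C3), so they are equal. Thus $\tilde f$ is a single affine map $H_j$ over each lap $I_j$. If $u=c_j$, the linear parts are opposite, and the two images of a point of the segment are symmetric about $p_{f(c_j)}$. With \eqref{eq:p} this gives
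\begin{equation}\label{eq:H}
H_0(p_0)=p_{f(0)},\qquad H_{j-1}+H_j\equiv2p_{f(c_j)}\quad(1\leq j\leq m).
\end{equation}
Translate $X$ so that $p_0=(0,0)$, and write $p_1=(1,s)$. If $s=0$, then by \eqref{eq:H} every $H_j$ divides $|y|$ by $\lambda$, and the images of the pieces cannot cover $X$. So $s\neq0$, and after dividing the second coordinate by $s$ we have $p_0=q_0$ and $p_1=q_1$. Comparing \eqref{eq:H} with \eqref{eq:G} gives $H_j=G_j$ for all $j$. Now \eqref{eq:p} and \eqref{eq:root} give $D_f(\lambda^{-1})=0$.

\textit{Step 4: identifying the limit set.} We have $f_G(X)\subseteq X$. This includes the critical lines, where the two branches differ by the reflection that preserves $V_0$ or $V_1$. Every point of $I\times\bbR$ lies on a vertical line with a point of $X$, and $f_G$ contracts vertical distances. Hence $\Lambda_f\subseteq X$. By (C2), $f_G$ preserves area on $X$. By Poincar\'e recurrence almost every point of $X$ is an accumulation point of its own orbit, so $X\subseteq\Lambda_f$.
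\end{proof}

\begin{proof}[Proof of Theorem \ref{Galois}]
Propositions \ref{prop:jump}, \ref{prop:finite} and \ref{prop:develop} give (b)$\Rightarrow$(c)$\Rightarrow$(a)$\Rightarrow$(b). Suppose that these conditions hold. Then $\tau_L$ is finite by Proposition \ref{prop:finite}. Applying Proposition \ref{prop:develop} to $F_L$ gives a surjection $i:S'\to\Lambda_f$ that is isometric on each rectangle and respects horizontals and verticals. It satisfies $i\circ\tilde f=f_G\circ i$, the same branch being chosen for both maps over the critical points.

Each interior junction has one connecting edge and at most one loop. So one of its two sides is glued entirely into the other, and $i$ is injective. Thus $i$ is an isometry. On either disc, the remaining identifications fold each vertical boundary segment in half and join horizontal boundary points that eventually have the same image. They are determined by the metric and the map. Hence $i$ descends to an isometric conjugacy of the quotients, which matches the horizontal (unstable) foliations and the vertical (stable) foliations.
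\end{proof}

\begin{rmk}\label{rmk:periodic}
The definition of $\PA(m)$ does not ask that $1$ be periodic, but this is automatic, as observed in \cite[\S3]{F1}. Indeed, let $W$ and $\tau$ be finite. There are finitely many points that are interior to a vertical side and glued to themselves. By (C3), $\tilde f$ maps this set into itself, and by (C2) it does so injectively. So all these points are periodic, and an innermost loop in $J_1$ provides one over $1$.
\end{rmk}

\section{The classification and the digit polynomial}

It remains to list the outer maps. By Theorem \ref{Galois} and Remark \ref{rmk:periodic}, $\PA(m,p)$ consists of the outer zig-zags with $m$ critical points and $n=p-1$.

\subsection{From a zig-zag to a fraction}

Let $f\in\PA(m)$ and put $b=n-1\geq2$. Then $f$ increases at $x_0=1$, so
\begin{equation}\label{eq:f}
f(x)=\dist(\lambda x-m,\,2\bbZ),\qquad m<\lambda<m+1.
\end{equation}
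The interval $U$ lies in $I_{m-2}\cup I_{m-1}\cup I_m$. List $x_0,\dots,x_{b-1}$ in increasing order as $z_1<\dots<z_b=1$, and let $a$ be the number of them in $I_m$. The only one in the decreasing lap $I_{m-1}$ is $x_{b-1}$, so $x_{b-1}=z_{b-a}$ and $0<a<b$.

The map $f$ takes $I_m$ increasingly onto $[0,x_1]$, and $U\cap I_{m-2}$ increasingly onto $(x_1,1]$. So the cycle $x_0\mapsto x_1\mapsto\dots\mapsto x_{b-1}\mapsto x_0$ sends the last $a$ of the $z_r$, in order, to the first $a$, and sends the others, in order, to the rest. That is, it is the rotation $z_r\mapsto z_{r+a}$, with indices modulo $b$. Hence $\gcd(a,b)=1$, and
\begin{equation}\label{eq:z}
x_i=z_r\quad\text{where } r\equiv ia \pmod b\qquad(0\leq i<b,\ 1\leq r\leq b).
\end{equation}

The full orbit of $1$ passes from $z_{b-a}$ to $z_b$ by way of $c_1$, followed by $0$ if $m$ is odd. The point $c_1$ lies to the left of $U$ if $m\geq3$, and immediately precedes $z_{b-a}$ among the points of the orbit if $m=2$. This says precisely that $\rho(f)=\rho_m(n,k)$ with $k=b-a+1$. So $\Phi(f)=a/b$, a reduced fraction with denominator $p-2$.

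\begin{proof}[Proof of Theorem \ref{digit}]
Let $1\leq i\leq b$ and $x_{i-1}=z_r$. By \eqref{eq:z}, the interval $[(i-1)a,ia]$ meets $b\bbZ$ exactly when $r\geq b-a$, that is, when $x_{i-1}\notin I_{m-2}$. The branches along the orbit are therefore
\begin{equation}\label{eq:orbit}
x_i=\lambda x_{i-1}-\gamma_i\quad(1\leq i<b),\qquad \lambda^{-1}=x_b=\gamma_b-\lambda x_{b-1},
\end{equation}
followed by $x\mapsto x_n\pm(\lambda x-1)$. Composing them with $t$ in place of $\lambda$ gives \eqref{eq:D}. The reflection $y\mapsto ab-y$ preserves $b\bbZ$, so $\gamma_i=\gamma_{b+1-i}$.
\end{proof}

\subsection{From a fraction to a zig-zag}

\begin{proof}[Proof of Theorem \ref{bijection}]
Fix a reduced fraction $a/b\in(0,1)$, and let $D$ be the polynomial on the right of \eqref{eq:D}. We must show that exactly one $f\in\PA(m)$ has $\Phi(f)=a/b$. Since $\gamma_1=\gamma_b=m$ and $0\leq\gamma_i\leq m$, we have $D(0)>0$, $D(m)<0$ and $D(m+1)>0$. By Descartes' rule of signs $D$ has at most two positive roots, so it has exactly one root $\lambda$ in $(m,m+1)$. By Theorem \ref{digit}, the only candidate is the map $f$ given by \eqref{eq:f} for this $\lambda$.

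To see that it works, \emph{define} $x_0=1$ and $x_1,\dots,x_{b-1}$ by the first part of \eqref{eq:orbit}. Then $\gamma_b-\lambda x_{b-1}=\lambda^{-1}$, because $D(\lambda)=0$. Define $z_1,\dots,z_b$ by \eqref{eq:z}, and put $z_0=1-2/\lambda$. These definitions give
\[
\lambda z_r=\begin{cases}
m-2+z_{r+a}&0\leq r<b-a,\\
m-\lambda^{-1}&r=b-a,\\
m+z_{r+a-b}&b-a<r\leq b.
\end{cases}
\]
Consider the gaps $\ell_r=z_r-z_{r-1}$ for $1\leq r\leq b$, and read their indices modulo $b$. Subtracting consecutive equations, we find
\[
\lambda\ell_r=\ell_{r+a}+\begin{cases}1-\lambda^{-1}&r=b-a\text{ or }r=b-a+1,\\0&\text{otherwise.}\end{cases}
\]
Going once around the cycle $r\mapsto r+a$ gives $\lambda^b\ell_r>\ell_r$, so every gap is positive. Hence $x_1,\dots,x_{b-1}$ lie in $(1-2/\lambda,1)$.

Now \eqref{eq:f} and \eqref{eq:orbit} show that $x_0,\dots,x_{b-1},\lambda^{-1}$ is the beginning of the orbit of $1$, and that $f$ decreases at $x_{b-1}$ and increases at the earlier points. The orbit then returns to $1$, directly if $m$ is even and through $0$ if $m$ is odd. So $f$ is PCP and outer, with $n=b+1$. Exactly $a$ of the points $z_1,\dots,z_b$ lie in $I_m$, and therefore $\Phi(f)=a/b$.
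\end{proof}

\end{document}
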